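\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\supp}{supp}

\title{Smooth classification of loop stacks of orbifolds\\ and of Fr\'echet $G$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

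\begin{document}
\maketitle

\begin{quote}\small
{\bf R\'esum\'e.} Nous classifions les actions localement lin\'eaires d'un groupe de Lie compact sur les vari\'et\'es de Fr\'echet dont les repr\'esentations transverses v\'erifient $V\cong C^\infty(S^1,V)$. Les seuls invariants sont le type d'homotopie \'equivariant et ces repr\'esentations. Il en r\'esulte une classification des champs de lacets lisses des orbifolds.

{\bf Abstract.} We classify the locally linear actions of a compact Lie group on Fr\'echet manifolds whose slice representations satisfy $V\cong C^\infty(S^1,V)$. An equivariant homotopy equivalence is homotopic to an equivariant diffeomorphism if and only if it preserves slice representations. It follows that the smooth loop stacks of two compact orbifolds are isomorphic exactly when some homotopy equivalence between them preserves the irreducible constituents of the isotropy representations.
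\end{quote}

\section{Introduction}

Once a geometric object has been given a smooth structure, one would like to know how much information that structure holds. For a finite-dimensional manifold or orbifold it holds far more than the homotopy type. For spaces of smooth loops, which are modelled on Fr\'echet spaces, the usual tools for studying the question are missing: there is no general inverse function theorem, and vector fields need not have flows.

The loops in a differentiable stack $\cX$ form a stack $L\cX$. Its topology was studied in \cite{LU,Noohi}, and when $\cX$ is an orbifold the loops of finite regularity form a Banach or Hilbert orbifold \cite{Chen,GH}. Roberts and Vozzo \cite{RV} proved that for any Lie groupoid $X$ the stack of smooth loops is weakly presented by a Fr\'echet--Lie groupoid $\Map(S^1,X)$, and announced an extension to all compact sources in \cite{RV2}. These are existence theorems. The subject of this paper is the classification problem that follows them: when are two such stacks isomorphic?

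In the absence of isotropy there are classical models for an answer. Homotopy equivalent separable infinite-dimensional Hilbert manifolds are diffeomorphic, by work of Burghelea--Kuiper, Moulis and Eells--Elworthy \cite{BK,Moulis,EE}, and Henderson \cite{Henderson} classified separable infinite-dimensional Fr\'echet manifolds up to homeomorphism in the same way. The closest equivariant results we know of, such as Ageev's \cite{Ageev}, are topological, and concern a model in which every irreducible representation occurs.

With isotropy the homotopy type is not enough. Let $\ZZ/5$ act on $\CC^2$ with weights $(1,1)$, or with weights $(1,2)$. The two quotient orbifolds are homotopy equivalent, but their loop stacks are not even locally isomorphic. This example also shows why the classical methods do not carry over. A loop stack has no single local model, because the set of irreducible representations present changes from point to point. It may even have isolated singular points, so that multiplying by a copy of $\RR$ changes it.

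Our first main result (Theorem~\ref{thm:main}) says that these local data are the only further invariant. Let $G$ be any compact Lie group, and call a locally linear Fr\'echet $G$-manifold \emph{stable} if each of its slice representations satisfies $V\cong C^\infty(S^1,V)$. Then \emph{a $G$-homotopy equivalence between stable $G$-manifolds is $G$-homotopic to a $G$-diffeomorphism if and only if it preserves slice representations}. The condition is pointwise, and no isomorphism of tangent bundles is required. The same statement holds for the quotient stacks, which may be presented using different groups (Theorem~\ref{thm:stacks}).

Our second main result (Theorem~\ref{thm:loops}) is the classification of loop stacks stated in the abstract. There are also consequences for loop spaces of manifolds with symmetry. For example, if $M$ and $M'$ are homotopy equivalent manifolds of positive dimension, then their spaces of non-constant smooth loops are diffeomorphic by a map that commutes with all rotations and reflections of the circle (Corollary~\ref{cor:O2}).

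Several devices in the proof come from geometric topology. We use Wong's rotation of coordinates \cite{Wong}, which underlies the stability theorem of Anderson and Schori \cite{AS}, together with Michael's local-to-global argument \cite{Michael}, Mazur's infinite repetition \cite{Mazur}, Brown's argument for monotone unions \cite{Brown} and the Eilenberg swindle. The work consists in making these smooth while solving only finite-dimensional equations, and in never introducing a representation that is not already present.

The sections are as follows:
\begin{itemize}
\item Section 2---Background on representations, $G$-manifolds and their vector bundles.
\item Section 3---We construct equivariant tubular neighbourhoods in Fr\'echet manifolds.
\item Section 4---We show that a stable $G$-manifold is diffeomorphic to the total space of a certain vector bundle over itself.
\item Section 5---We prove the classification of stable $G$-manifolds and of their quotient stacks.
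\item Section 6---We apply this to loop stacks and loop spaces.
\end{itemize}

\section{Background and preliminaries}

\subsection{Representations}

Smooth maps of Fr\'echet spaces are as in \cite{Hamilton}. We use the implicit function theorem, and local solvability of ordinary differential equations, only when the unknown is finite-dimensional. In that case both hold, with smooth dependence on Fr\'echet parameters; see \cite[Theorem~2.3]{Glockner} and \cite{GN}.

A \emph{model space} is a separable real Fr\'echet space $F$ whose topology is given by an increasing sequence of Hilbertian norms $|\cdot|_k$. A \emph{representation} of a compact Lie group is a model space with a smooth linear action. By averaging we take the norms to be invariant. The union of the finite-dimensional subrepresentations is dense, and each of them is a direct summand.

Let $s(F)$ be the model space of rapidly decreasing sequences in $F$, with norms
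\[
\|x\|_k^2=\sum_{m\ge1}m^{2k}|x_m|_k^2 .
\]
There are natural isomorphisms $s(F)\cong s(F)\oplus F\cong s(s(F))$, and Fourier series give $s(F)\cong C^\infty(S^1,F)$. By the exponential law, $s$ takes smooth families of linear maps to smooth families, so it can be applied to representations and to vector bundles. A representation $V$ is \emph{stable} if $V\cong s(V)$.

\begin{lemma}\label{lem:swindle}
Let $V$ be a stable representation.
\begin{enumerate}
\item If $F$ is a direct summand of $V$ then $V\oplus F\cong V$.
\item If $F\subset V$ is a finite-dimensional subrepresentation then $V/F\cong V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V=F\oplus F'$ then $V\cong s(F)\oplus s(F')$, and $s(F)$ absorbs $F$. For part 2, part 1 gives a copy $F''\subset V$ of $F$ with $V/F''\cong V$. Both copies lie in the finite-dimensional summand $F+F''$, so an automorphism of $V$ carries one to the other.
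\end{proof}

\subsection{$G$-manifolds}

Throughout, $G$ is a compact Lie group.

\begin{definition}
A \emph{$G$-manifold} is a second countable metrisable Fr\'echet manifold $X$ with a smooth $G$-action, such that each point $x$ is the centre of a $G_x$-equivariant chart with values in a representation of $G_x$. The \emph{slice representation} at $x$ is $V_x=T_xX/\mathfrak{g}x$.
\end{definition}

An invariant subset $A\subset X$ is a \emph{split submanifold} if at each of its points the chart can be chosen to take $A$ to a direct summand. A \emph{$G$-vector bundle} $\xi$ over $X$ is a smooth vector bundle with a smooth, fibrewise linear $G$-action, which near each $x$ is $G_x$-equivariantly a product with a representation $\xi_x$. Its total space $E(\xi)$ is a $G$-manifold. We write $\pi$ for the projection and identify $X$ with the zero section.

\begin{lemma}\label{lem:tube}
Let $x\in X$ and $K=G_x$. The orbit of $x$ has arbitrarily small invariant neighbourhoods of the form $G\times_KV_x$, called \emph{tubes}. The projection $\mu$ of the tube to $G/K$ can be taken to be any smooth $G$-map defined near the orbit with $\mu(x)=eK$. Alternatively, if $x$ lies in a split submanifold, the tube can be taken to meet it in $G\times_KV'$ for a summand $V'$ of $V_x$.
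\end{lemma}

\begin{proof}
Write a $K$-equivariant chart as $\mathfrak m\oplus V_x$, where $\mathfrak m\cong\mathfrak g/\mathfrak k$ is tangent to the orbit. For $x'$ near $x$, the implicit function theorem gives a unique small $a\in\mathfrak m$ with $\exp(-a)x'\in V_x$. So $[g,v]\mapsto gv$ is a local diffeomorphism along $G/K$. Since $G$ is compact, it is injective on $G\times_KB$ for a small ball $B$ of an invariant norm, and $B$ is radially diffeomorphic to $V_x$.

If $\mu$ is prescribed, first replace the $\mathfrak m$-coordinate by a local coordinate of $\mu$. The result is again a chart, by the implicit function theorem. In the last case, choose the chart and the complement $V_x$ adapted to the submanifold.
\end{proof}

Over a small enough tube a $G$-vector bundle $\xi$ is isomorphic to $\mu^*(G\times_K\xi_x)$.

The Hilbertian norms give smooth bump functions, and hence smooth partitions of unity \cite[\S16]{KM}. For invariant covers these can be taken invariant. Our partitions are countable and locally finite, and we often normalise them by $\sum\lambda_j^2=1$.

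A \emph{fibre norm} on $\xi$ is a norm coming from a smooth invariant inner product on the fibres. It need not define their topology. We write $D_R$ for the closed disc bundle of radius $R$, and call a set \emph{bounded} if it lies in some $D_R$. Patching local norms shows that every neighbourhood of the zero section contains $D_1$ for some fibre norm.

\subsection{Stable $G$-manifolds and full bundles}

\begin{definition}
A $G$-manifold is \emph{stable} if all its slice representations are stable. A continuous $G$-map $f\colon X\to Y$ between stable $G$-manifolds is \emph{tangential} if $V_x\cong V_{f(x)}$ as representations of $G_x$, for every $x\in X$.
\end{definition}

\begin{lemma}\label{lem:constant}
Let $X$ be stable and let $K\subset G$ be a closed subgroup. The following are locally constant as functions of $x\in X^K$:
\begin{enumerate}
\item the isomorphism class of $V_x$ as a representation of $K$;
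\item whether or not $V_x$ contains a vector whose stabiliser in $G_x$ is exactly $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=G_x$ and $V=V_x$, and let $\mathfrak m$ be an $L$-invariant complement of $\mathfrak l$ in $\mathfrak g$. The points of $X^K$ near $x$ are the points $[\exp a,v]$ of a tube, with $a\in\mathfrak m^K$ and $v\in V^K$. Here $\exp a$ centralises $K$. The slice representation at $[1,v]$ is $V/\mathfrak lv$, which is isomorphic to $V$ by Lemma~\ref{lem:swindle}. This proves part 1.

Suppose $v$ has stabiliser $K$. Then such vectors are dense in $V^K\cong s(V)^K$: truncate a given sequence and append a small multiple of $v$. So the condition in part 2 holds exactly when $x$ is in the closure of the set of points of $X$ with stabiliser $K$, and that set is then dense in a neighbourhood of $x$ in $X^K$. The condition is therefore both closed and open.
\end{proof}

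By part 1, a map $G$-homotopic to a tangential map is tangential, and so is a $G$-homotopy inverse of a tangential map.

We call the orbit of $x$ \emph{isolated} if $V_x^{G_x}=0$. In a tube only the central orbit can be isolated, since a vector $v\neq0$ gives a non-zero fixed vector in the slice at $[1,v]$. So the isolated orbits form a closed discrete subset of $X/G$.

\begin{definition}
A $G$-vector bundle $\xi$ over a stable $G$-manifold is \emph{full} if $\xi\cong s(\xi)$ and $\xi_x\cong V_x$ for all $x$.
\end{definition}

Tangential smooth maps pull full bundles back to full bundles. If $\xi$ is full then, by Lemma~\ref{lem:swindle}, $E(\xi)$ is stable and $\pi$ is tangential. The existence of full bundles is part of Theorem~\ref{thm:stability}.

\begin{lemma}\label{lem:absorb}
Let $\xi$ and $\eta$ be $G$-vector bundles over a $G$-manifold. Suppose that $\xi\cong s(\xi)$ and that each $\eta_x$ is isomorphic to a summand of $\xi_x$. Then $\xi\oplus\eta\cong\xi$. In particular, any two full bundles over the same base are isomorphic.
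\end{lemma}

\begin{proof}
Over small tubes there are equivariant bundle maps $a_j\colon\eta\to\xi$ and $b_j\colon\xi\to\eta$ with $b_ja_j=1$. If $\sum\lambda_j^2=1$, the maps $v\mapsto(\lambda_ja_jv)_j$ and $(w_j)_j\mapsto\sum\lambda_jb_jw_j$ make $\eta$ a retract of $s(\xi)\cong\xi$. Now repeat the proof of Lemma~\ref{lem:swindle}.1 in the idempotent completion of the category of $G$-vector bundles. If both bundles are full we get $\xi\cong\xi\oplus\eta\cong\eta$.
\end{proof}

\section{Construction of tubular neighbourhoods}

In a non-normable Fr\'echet space, scalar multiplication will not shrink one neighbourhood of zero into an arbitrary other. We have to rescale each ray separately.

\begin{lemma}\label{lem:radial}
Let $E$ be the total space of a $G$-vector bundle over $X$ with a fibre norm, and let $N$ be a neighbourhood of $X$ in $E$.
\begin{enumerate}
\item For each $R\ge1$ there is a $G$-diffeomorphism $\alpha$ of $E$, equal to the identity near $X$ and outside $D_{2R}$, with $\alpha(D_R)\subset N$.
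\item There is an open $G$-embedding $c\colon E\to N$, equal to the identity near $X$, such that every $c(D_R)$ is closed in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a fibre norm $\|\cdot\|'\ge\|\cdot\|$ whose unit disc bundle lies in $N$. Off the zero section put $r=\|v\|$ and $\kappa=\|v\|'/\|v\|$. The function $\kappa\geq1$ is smooth and constant on rays. Both maps will preserve each ray.

Define $\alpha$ by $\|\alpha v\|=\psi_\kappa(r)$. Here $\psi_\kappa$ is a smooth family of diffeomorphisms of $[0,\infty)$, equal to the identity for $r\le1/(4\kappa)$ and for $r\ge2R$, with $\psi_\kappa(R)\le1/\kappa$.

Define $c$ by $\|cv\|'=\phi_\kappa(r)$. Here $\phi_\kappa\colon[0,\infty)\to[0,1)$ is a smooth family of diffeomorphisms, equal to $\kappa r$ for $r\le1/(4\kappa)$ and to $r/(1+r)$ for $r\ge1$. For $R\ge1$ the set $c(D_R)$ is then a closed disc bundle of $\|\cdot\|'$.
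\end{proof}

\begin{proposition}\label{prop:tubular}
Let $A$ be a closed split submanifold of a $G$-manifold $Z$, and let $N$ be a neighbourhood of $A$. Give the normal bundle $\nu$ any fibre norm. Then there is an open $G$-embedding $E(\nu)\to N$ which is the identity on $A$ and takes closed bounded sets to closed subsets of $Z$.
\end{proposition}

\begin{proof}
By a \emph{tubular germ} over an invariant open set $U\subset A$ we mean a germ along $U$ of $G$-diffeomorphism $E(\nu)\to Z$ which induces the identity on $U$ and on $\nu$. These exist locally, by Lemma~\ref{lem:tube}.

Let $e,e'$ be tubular germs over $U,U'$, and put $k=e^{-1}e'$ over $U\cap U'$. The germs $k_u(v)=u^{-1}k(uv)$, and likewise their inverses, extend smoothly to $u=0$, and $k_0=\id$. Choose a smooth invariant $\beta\colon U\cup U'\to[0,1]$ equal to $0$ near $U\setminus U'$ and to $1$ near $U'\setminus U$. Put $k'(v)=k_{\beta(\pi v)}(v)$.

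To solve $k'(v)=v'$ is to solve the scalar equation $u=\beta(\pi k_u^{-1}v')$. For $v'$ in the zero section the right side does not depend on $u$. By the implicit function theorem, $k'$ is a germ of diffeomorphism. Thus $e$, $ek'$ and $e'$ fit together to give a tubular germ over $U\cup U'$.

Induction over a locally finite cover gives a tubular germ over $A$. By paracompactness it is represented by a $G$-diffeomorphism $e$ between invariant neighbourhoods of $A$. Choose a neighbourhood $N'\subset N$ of $A$ whose closure in $Z$ lies in the image of $e$. Then precompose $e$ with an embedding $c\colon E(\nu)\to e^{-1}(N')$ from Lemma~\ref{lem:radial}.2.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $X$ and $Y$ be $G$-manifolds.
\begin{enumerate}
\item Pairs $(y,y')$ in some invariant neighbourhood of the diagonal of $Y\times Y$ are joined by paths which depend smoothly and equivariantly on $(y,y')$, and which are constant when $y=y'$.
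\item Every continuous $G$-map $X\to Y$ is $G$-homotopic to a smooth one, and $G$-homotopic smooth maps are smoothly $G$-homotopic.
\item $Y$ has the $G$-homotopy type of a $G$-CW complex.
\end{enumerate}
\end{corollary}

\begin{proof}
Contracting a tubular neighbourhood of the diagonal moves $(y,y')$ to a point $(y'',y'')$. This gives a path from $y$ through $y''$ to $y'$, proving part 1.

Let $O=G\times_KV$ be a tube in $Y$. Realise $G/K$ as an orbit in a finite-dimensional representation $R$, with an equivariant neighbourhood retraction $\mu$. Let $\Gamma$ be the space of smooth sections of $O\to G/K$. A cut-off in a $K$-equivariant local trivialisation gives a $K$-equivariant linear map $V\to\Gamma$, $v\mapsto\tilde v$, with $\tilde v(eK)=v$. The $G$-map $\iota_O[g,v]=(gK,g\tilde v)\in R\times\Gamma$ then has the smooth left inverse $(b,\gamma)\mapsto\gamma(\mu b)$.

Cover $Y$ by tubes $O_j$, and map it to the Fr\'echet space $\prod_j(\RR\times R_j\times\Gamma_j)$ by $\iota=(\lambda_j,\lambda_j\iota_{O_j})_j$. This map has smooth equivariant left inverses on invariant open sets covering its image. They agree on $\iota(Y)$, so part 1 lets us patch them, one at a time, near $\iota(Y)$. Thus $Y$ is a smooth $G$-retract of an open subset of a Fr\'echet space with a smooth linear action.

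Part 2 follows by approximating in that space with a partition of unity, averaging over $G$, and retracting. Also $Y$ is a $G$-ANR, and every $G$-ANR has the $G$-homotopy type of a $G$-CW complex \cite{Murayama}.
\end{proof}

The last lemma of this section adapts Brown's argument \cite{Brown}.

\begin{lemma}\label{lem:union}
Let $U_0\subset U_1\subset\cdots$ be open $G$-embeddings between total spaces of $G$-vector bundles over $X$, each equal to the identity on $X$. Suppose the bundles have fibre norms for which $U_n$ is bounded in $U_{n+1}$, and the disc bundles of $U_n$ are closed in $U_{n+1}$. Then there is a $G$-diffeomorphism $U_0\to U=\bigcup U_n$ which is the identity on $X$.
\end{lemma}

\begin{proof}
By induction each disc bundle is closed in all later $U_m$, and so in $U$. Hence the diffeomorphisms of Lemma~\ref{lem:radial}.1, for any $U_n$, extend by the identity to $U$. In what follows $D_R$ is the disc bundle of $U_0$.

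Let $R\ge1$, and let $L$ be a set with $U_0\subset L\subset U_m$ for some $m$. Working in $U_{m+1}$, choose $\beta$ with $\beta(L)\subset D_R$ and $\beta=\id$ on a neighbourhood $N$ of $X$. Working in $U_0$, choose $\alpha$ supported in $D_{2R}$ with $\alpha(D_R)\subset N$. Then $\delta=\alpha^{-1}\beta^{-1}\alpha$ is the identity on $D_R$, and
\[
\delta(D_{2R})=\alpha^{-1}\beta^{-1}(D_{2R})\supset\alpha^{-1}(L)=L .
\]
Put $\gamma_0=\id$. Given $\gamma_k$, apply this with $R=2^k$ and $L=U_0\cup\gamma_k^{-1}(U_{k+1})$, and put $\gamma_{k+1}=\gamma_k\delta$. This is allowed because $\gamma_k$ is supported in some $U_m$. We have $\gamma_{k+1}=\gamma_k$ on $D_{2^k}$ and $\gamma_{k+1}(D_{2^{k+1}})\supset U_{k+1}$. The limit of the $\gamma_k$ on $U_0$ is the required diffeomorphism.
\end{proof}

\section{Presentation by a full bundle}

In this section $X$ is a stable $G$-manifold with an invariant metric $d$. We show that $X$ is diffeomorphic to the total space of a full bundle over $X$, first on tubes and then by gluing.

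\subsection{Removing a distant coordinate}

Fix a smooth non-decreasing function $\vartheta\colon\RR\to[0,\pi/2]$, equal to $0$ on $(-\infty,1/3]$ and to $\pi/2$ on $[2/3,\infty)$. For $t>0$ put
\[
r=1/t,\qquad n=\max(1,\lfloor r\rfloor),\qquad \varphi=\vartheta(r-n).
\]
Define $\Theta_t=(P_t,Q_t)\colon s(F)\to s(F)\oplus F$ by
\begin{align*}
P_tx&=(x_1,\dots,x_{n-1},\ x_n\sin\varphi+x_{n+1}\cos\varphi,\ x_{n+2},x_{n+3},\dots),\\
Q_tx&=(-1)^{n-1}(x_n\cos\varphi-x_{n+1}\sin\varphi).
\end{align*}
This is an isomorphism, natural in $F$, smooth in $t>0$ and constant for $t\ge1$. Write its inverse as $(y,w)\mapsto I_ty+J_tw$. For $t\le0$ put $P_t=I_t=1$ and $Q_t=J_t=0$.

\begin{lemma}\label{lem:wong}
The maps $P_tx$, $I_tx$ and $Q_tx$ are smooth in $(t,x)\in\RR\times s(F)$. If $b(t,z)$ is a smooth $F$-valued map which vanishes for $t\le0$, then $J_tb(t,z)$ is smooth.
\end{lemma}

\begin{proof}
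The operators $P_t-1$, $I_t-1$ and $Q_t$ involve only the entries of $x$ of index at least $n$, and the first two change indices by at most one. Each derivative in $t$ costs a factor $O(t^{-2})$. So the $k$th norm of the $j$th derivative of any of them, applied to $x$, is at most $Ct^N\|x\|_{k+2j+N}$, for every $N$. This proves the first claim.

Each derivative of $J_t$ grows at most like a power of $1/t$ in each norm. By Taylor's formula, each derivative of $b$ is $O(t^N)$ in each norm, locally uniformly, for every $N$. So all derivatives of $J_tb$ tend to zero as $t\downarrow0$.
\end{proof}

In order to glue, we have to keep track of finitely many functions.

\begin{definition}
Let $W\subset X$ be invariant and open.
\begin{enumerate}
\item A smooth invariant map $f\colon W\to\RR^l$, $l\ge0$, is \emph{transverse} if at each $x$ the differentials of those $f_i$ with $|f_i(x)|\le1$ are linearly independent.
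\item A \emph{splitting} of $W$ is a $G$-diffeomorphism $h\colon W\to E(\xi)$, where $\xi$ is a full bundle over $W$. Its \emph{projection} is $p=\pi h\colon W\to W$.
\item The splitting \emph{respects} $f$ if $f_i(px)=f_i(x)$ whenever either side lies in $[-1,1]$. For a continuous invariant $\varepsilon\colon W\to(0,\infty)$, it is \emph{$\varepsilon$-fine} if $d(x,px)<\varepsilon(x)$ for all $x$.
\end{enumerate}
An invariant open set is \emph{good} if every invariant open subset $W$ of it has, for every $\varepsilon$ and every transverse $f$, an $\varepsilon$-fine splitting which respects $f$.
\end{definition}

\subsection{Tubes}

\begin{proposition}\label{prop:local}
Every tube is good.
\end{proposition}

\begin{proof}
Let the tube be $G\times_KV$, and identify $V$ with $s(F)$, where $F=V$. By induction from $K$ to $G$, it is enough to take a $K$-invariant open set $W\subset V$ and to find a suitable $K$-diffeomorphism $W\to W\times F$. We obtain it by following a flow from one cross-section to another.

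\emph{Step 1: a differential equation.} Put $L_t(y,w)=I_ty+e^{-1/t}J_tw$ for $t>0$, and $L_t(y,w)=y$ for $t\le0$. This is smooth by Lemma~\ref{lem:wong}, and it is an isomorphism $V\oplus F\to V$ for $t>0$. Using $r=1/t$ as the time, the curves $x=L_t(y,w)$ are the solutions of a linear equation $x'=A_rx$. We claim that
\begin{equation}\label{eq:est}
\langle x,A_rx\rangle_k\le C_kr^{-2}\|x\|_k^2,\qquad \|A_rx\|_{k-2}\le C_kr^{-2}\|x\|_k\qquad(r\ge1,\ k\ge2).
\end{equation}
Only two entries of $x$ move. They are
\[
x_n=a\sin\varphi+b\cos\varphi,\qquad x_{n+1}=a\cos\varphi-b\sin\varphi,
\]
where $a'=0$ and $b'=-b$. Since $\varphi'$ is bounded, the second estimate follows.

For the first, put $\rho^2=|a|_k^2+|b|_k^2$ and $\Delta=(n+1)^{2k}-n^{2k}$. The two entries contribute $n^{2k}\rho^2+\Delta|x_{n+1}|_k^2$ to $\|x\|_k^2$. We have
\[
x_{n+1}'=-\varphi'x_n+b\sin\varphi,\qquad \langle x_n,x_{n+1}\rangle_k=|a|_k^2\sin\varphi\cos\varphi+O(|b|_k\rho).
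\]
As $\varphi'\sin\varphi\cos\varphi\ge0$, the derivative of the contribution is at most
\[
-2n^{2k}|b|_k^2+C\Delta|b|_k\rho\le C^2\Delta^2n^{-2k}\rho^2 .
\]
Finally $\Delta=O(n^{2k-1})$ and $\rho^2\le n^{-2k}\|x\|_k^2$, which proves \eqref{eq:est}.

We now correct the equation so that it respects $f$. Given $x_0\in W$, let $I$ be the set of $i$ with $|f_i(x_0)|\le1$. Choose a finite-dimensional invariant space of finitely supported sequences on which the $df_i$, $i\in I$, are independent at $x_0$. On an invariant neighbourhood of $x_0$ they remain independent there, and $|f_i|>1$ for $i\notin I$. On this neighbourhood let $\sigma_i(x)$, $i\in I$, be the dual vectors of least norm in that space, and put $\sigma_i=0$ for $i\notin I$.

Patching with an invariant partition of unity gives a smooth equivariant family of linear maps $\sigma(x)\colon\RR^l\to V$. Locally it takes values in a finite-dimensional space of finitely supported sequences, and $df_j(\sigma_i)=\delta_{ij}$ on a neighbourhood of $\{|f_j|\le1\}$. Consider the $K$-equivariant equation
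\begin{equation}\label{eq:ode}
x'=A_rx-\sigma(x)\,df_x(A_rx).
\end{equation}
Along its solutions, $f_j$ has derivative zero on a neighbourhood of $\{|f_j|\le1\}$.

\emph{Step 2: a cross-section.} Each point of $W$ is interior to a ball $B=\{\|x-c\|_k\le\delta\}\subset W$, with $k\geq2$ and $c$ finitely supported, such that:
\begin{itemize}
\item on $B$ the map $\sigma$ is bounded, with values in one finite-dimensional space of finitely supported sequences;
\item $|df_x(v)|\le C\|v\|_{k-2}$ for all $x\in B$ and $v\in V$;
\item $d(x,x')<\varepsilon(x)$ for all $x,x'\in B$.
\end{itemize}
Once $n$ exceeds the supports of $c$ and of $\sigma|_B$, the estimates \eqref{eq:est} show that the derivative of $\|x-c\|_k^2/\delta^2$ along \eqref{eq:ode} is at most $C_Br^{-2}$ on $B$.

List countably many such balls $B_j$ whose interiors cover $W$, repeating each one infinitely often. Choose numbers $r_j>\max(2,C_{B_j})$, tending to infinity, such that $n$ exceeds the relevant supports when $r\ge r_j$. Put
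\[
u_j(r,x)=1-\frac{\|x-c_j\|_{k_j}^2}{\delta_j^2}-\frac{r_j}{r},\qquad
\Phi(r,x)=\sum_j\int_K\psi\bigl(u_j(r,gx)\bigr)\,dg,
\]
where $\psi(u)=e^{-1/u}$ for $u>0$ and $\psi(u)=0$ otherwise. If $u_j>0$ then $x\in B_j$ and $r>r_j$, and $u_j$ has positive derivative both along $\partial_r$ and along \eqref{eq:ode}. For bounded $r$ the sum is finite. So $\Phi$ is smooth and invariant, and wherever it is positive it has positive derivative in both senses.

We have $\Phi=0$ for $r\le2$. Because the balls are repeated, each point of $W$ has a neighbourhood on which $\Phi>1$ for all large $r$. Hence $\Sigma=\{\Phi=1\}$ is the graph of a smooth invariant function on $W$, and it is transverse to the solutions of \eqref{eq:ode}.

\emph{Step 3: following the flow.} Pass to the coordinates $(t,y,w)$, where $x=L_t(y,w)$. On the open set
\[
\Omega=\{t>0,\ \Phi>0\}\cup\{t\le0,\ y\in W\}
\]
consider the equations
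\[
\frac{dy}{dt}=-\sigma(x)\,df_x\bigl(\partial_tL_t(y,w)\bigr),\qquad\frac{dw}{dt}=0 .
\]
For $t>0$ they are equivalent to \eqref{eq:ode}, because $I_t$ fixes the values of $\sigma(x)$ when $\Phi>0$. The right side is smooth across $t=0$, and locally takes values in a finite-dimensional space. So there is a smooth local flow. By \eqref{eq:est}, when $x\in KB_j$ and $r\ge r_j$ the velocity $dy/dt$ lies in a bounded subset of a finite-dimensional space depending only on $j$.

Start on $\Sigma$ and let $t$ decrease. Some $u_j(r,gx)$ is positive, and it stays positive, so $x$ stays in the closed ball $g^{-1}B_j\subset W$. The bound on the velocity shows that the trajectory continues to $t=0$. It arrives at a point $(0,y,w)$ with $y\in g^{-1}B_j$.

Conversely, start at $(0,y,w)$ with $y\in W$, and let $t$ increase. Then $\Phi>1$ for small $t>0$, and $\Phi$ decreases. Once $t$ is bounded away from zero, only finitely many $j$ contribute to $\Phi$. So the same bound shows that the trajectory continues as long as $\Phi\ge1$. It therefore meets $\Sigma$, exactly once, before $t=1/2$.

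The flow thus defines a $K$-diffeomorphism $W\cong\Sigma\to W\times F$. It respects $f$, because for $|a|\le1$ the set of times at which $f_j(x)=a$ is open and closed on each trajectory. It is $\varepsilon$-fine, because $x$ and $y$ lie in a common ball $g^{-1}B_j$.
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{prop:glue}
If $U_1$ and $U_2$ are good then so is $U_1\cup U_2$.
\end{proposition}

\begin{proof}
Let $W$, $f$ and $\varepsilon$ be given. We may assume that $W=U_1\cup U_2$ and that $\varepsilon$ is $1$-Lipschitz.

\emph{Step 1: a separating function.} Choose a smooth invariant $q_0\colon W\to[-9,9]$ equal to $9$ on $W\setminus U_1$, and equal to $-9$ on $W\setminus U_2$ and on the isolated orbits in $U_1\cap U_2$. Then $W'=\{|q_0|<9\}$ lies in $U_1\cap U_2$ and has no isolated orbit.

Take a splitting $h'\colon W'\to E(\xi')$ which respects $f$, so fine that $|q_0p'-q_0|<1$. Each fibre of $\xi'$ contains a trivial line, so $\xi'\cong\xi'\oplus\RR$ by Lemma~\ref{lem:absorb}. Let $\ell\colon W'\to\RR$ be the resulting last coordinate. Put
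\[
q=q_0+\chi(q_0)\,(q_0p'+\tanh\ell-q_0),
\]
where $\chi\colon\RR\to[0,1]$ is smooth, equals $1$ on $[-4,4]$, and vanishes outside $[-8,8]$. Then $|q-q_0|<2$, so
\[
W_1=\{q<1\}\subset U_1,\qquad W_2=\{q>-1\}\subset U_2 .
\]
Near a point $x$ with $|q(x)|\le1$ we have $q=q_0p'+\tanh\ell$. Along the fibre of $p'$ through $x$ this has non-zero derivative, whereas each $f_i$ with $|f_i(x)|\le1$ is constant. So $(f,q)$ is transverse.

\emph{Step 2: two families.} For $i=1,2$, choose an $(\varepsilon/10)$-fine splitting of $W_i$ which respects $(f,q)$. Let $p_i$ be its projection and $\xi_i$ its bundle, so that $W_i\cong E(s(\xi_i))$. The set $N=W_1\cap W_2$ is a union of fibres of $p_i$, and $q$ is constant on these fibres.

The bundles $\eta_i=p_i^*\xi_i$ are full, so they are isomorphic over $N$. Glue them and apply $s$. We obtain a full bundle $\xi$ over $W$, with identifications $\xi|_{W_i}\cong\eta_i$. Applying $\Theta_t$ in the fibres of $p_i$ gives a smooth family of maps
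\[
\Theta^i_t=(P^i_t,Q^i_t)\colon W_i\to E(\xi|_{W_i}).
\]
It consists of diffeomorphisms for $t>0$, and is the zero section for $t\le0$.

\emph{Step 3: interpolation.} Using $\xi\cong s(\xi)$, regard $\Theta_t$ also as a bundle map $\xi\to\xi\oplus\xi$. For $\theta\in\RR$ let $S_\theta$ be $\Theta_{\theta(1-\theta)}$ followed by the rotation of $\xi\oplus\xi$ through the angle $\vartheta(\theta)$. Then $S_\theta=(1,0)$ for $\theta\le0$, $S_\theta=(0,1)$ for $\theta\ge1$, and $S_\theta$ is an isomorphism in between.

For $x\in N$ put
\[
(x_1,w_1)=\Theta^1_{1-\theta}(x),\qquad(x_2,w_2)=\Theta^2_\theta(x_1),\qquad H_\theta(x)=S_\theta^{-1}(w_1,w_2)\in\xi_{x_2}.
\]
Here $\xi_{x_1}$ and $\xi_{x_2}$ are identified, because $p_2x_1=p_2x_2$ and $\xi|_{W_2}\cong p_2^*\xi_2$. We have $w_2=0$ for $\theta\le0$ and $w_1=0$ for $\theta\ge1$, so $H_\theta$ is defined for all $\theta$. It is a bijection $N\to E(\xi|_N)$. Its inverse sends $w\in\xi_{x_2}$ to the point $x$ given by
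\[
(w_1,w_2)=S_\theta w,\qquad x_1=I^2_\theta x_2+J^2_\theta w_2,\qquad x=I^1_{1-\theta}x_1+J^1_{1-\theta}w_1 .
\]
In both directions, each operator $J$ is applied to a smooth map which vanishes where the parameter of $J$ is not positive. By Lemma~\ref{lem:wong}, $H_\theta$ and its inverse are smooth jointly in $\theta$ and the point.

Both maps preserve $q$. So $h(x)=H_{q(x)+1/2}(x)$ is a $G$-diffeomorphism $N\to E(\xi|_N)$. It equals $\Theta^1_1$ where $q\le-1/2$, and $\Theta^2_1$ where $q\ge1/2$. Extending by these two maps gives a splitting of $W$. Its projection moves each point within a fibre of $p_1$ and then within a fibre of $p_2$. It therefore respects $f$ and is $\varepsilon$-fine.
\end{proof}

\begin{theorem}\label{thm:stability}
A stable $G$-manifold $X$ has a full bundle $\xi$, unique up to isomorphism. The projection $E(\xi)\to X$ is $G$-homotopic to a $G$-diffeomorphism.
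\end{theorem}

\begin{proof}
Finite unions of tubes are good, by Propositions~\ref{prop:local} and~\ref{prop:glue}. Invariant open subsets and disjoint unions of good sets are clearly good. Take an invariant partition of unity $\sum\lambda_j=1$ subordinate to tubes, and put $m=\sum j\lambda_j$. Each set $m^{-1}(k-1,k+1)$, $k\in\ZZ$, lies in a finite union of tubes. The union of these sets over even $k$ is disjoint, and hence good, and so is the union over odd $k$. Thus $X$ is good.

By Corollary~\ref{cor:smooth}.1, a sufficiently fine splitting $h\colon X\to E(\xi)$ has $\pi h\simeq\id$. Then $\pi\simeq h^{-1}$. Uniqueness is Lemma~\ref{lem:absorb}.
\end{proof}

\section{Classification of stable $G$-manifolds}

We first turn a homotopy equivalence into an embedding. We cannot take its graph in a product with a large representation of $G$, since that would change the slice representations. A full bundle provides enough room.

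\begin{proposition}\label{prop:embed}
Let $f\colon X\to Y$ be a smooth tangential $G$-homotopy equivalence between stable $G$-manifolds, and let $\xi$ be a full bundle over $Y$. Then $f$ lifts to a $G$-embedding $i\colon X\to E(\xi)$ with the following properties.
\begin{enumerate}
\item The image is a closed split submanifold with full normal bundle, and it is bounded for some fibre norm.
\item There is a smooth $G$-retraction $E(\xi)\to X$, and it is a tangential $G$-homotopy equivalence.
\item If $Y\subset X$ and $f$ is a retraction, then $i|_Y$ is the zero section.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a fibre norm on $\xi$ and a $G$-homotopy inverse $\bar f$. Let $x\in X$, $K=G_x$ and $y=f(x)$, and identify $\xi_y$ with $V_x$ as a representation of $K$.

\emph{Step 1: local embeddings.} The points $x$ and $\bar f(y)$ are joined by a path in $X^K$. By Lemma~\ref{lem:constant}.2, $V_{\bar f(y)}$ has a vector with stabiliser $K$. Since $\bar f$ is tangential, $\xi_y$ has a vector $w$ whose stabiliser in $G_y$ is $K$.

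Suppose first that the orbit of $x$ is not isolated. Then we can take $\|w\|=1$: if $w=0$ then $G_y=K$, and any non-zero fixed vector will do. Choose a tube $N\subset E(\xi)$ around $w$, with projection $\mu$ to $G/K$, over which $\pi^*\xi\cong\mu^*(G\times_KV_x)$. This gives a $G$-map
\[
\rho\colon E(\pi^*\xi|_N)\to G\times_KV_x
\]
which is an isomorphism on each fibre. Near the orbit of $x$, choose a smooth equivariant unit section $\sigma'$ of $f^*\xi$, with values in $N$ and with $\sigma'(x)=w$. By Lemma~\ref{lem:tube} there is a tube $O=G\times_KV_x$ at $x$ whose projection is $\mu\sigma'$. Define a second section $\sigma''$ of $f^*\xi$ over $O$ by $\rho(\sigma',\sigma'')=\id_O$.

Suppose next that the orbit of $x$ is isolated. Then $w=0$, so $G_y=K$ and the orbit of $y$ is isolated. We make the same construction with $\sigma'=0$ and with $N$ a tube around $y$ in the zero section $Y$. The set $Gx\cap X^K$ is open and closed in $X^K$, so $\bar f(y)\in Gx$. Hence distinct isolated orbits have distinct images, and we can take their tubes $N$ to be disjoint. We combine them into a single set of data $O_0$, $N_0$, $\sigma'_0=0$, $\sigma''_0$.

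\emph{Step 2: the global embedding.} Choose countably many sets of data of the first kind, indexed by $j\ge1$, and smooth invariant functions $\lambda_j\ge0$, $j\ge0$, with $\sum\lambda_j^2=1$. We can arrange that $\supp\lambda_j\subset O_j$, that $\|\sigma_j''\|\le1$ on $\supp\lambda_j$, and that the closure of $\sigma_j'(\supp\lambda_j)$ lies in $N_j$. Put
\[
i=(\lambda_j\sigma_j',\lambda_j\sigma_j'')_{j\ge0}\colon X\to Z=E\bigl(s(\xi\oplus\xi)\bigr).
\]
This lifts $f$, and it is bounded for the $\ell^2$-sum of the fibre norms.

For $z=(z_j',z_j'')_j\in Z$, put $\ell_j(z)=\|z_j'\|$ if $j\ge1$. Put $\ell_0=(1-\sum_{j\ge1}\ell_j^2)^{1/2}$ where this is real. Then $\ell_j\circ i=\lambda_j$ for all $j$. Where $\ell_j>0$, let $\hat z_j=z_j'/\ell_j(z)$ if $j\ge1$, and let $\hat z_0=\pi(z)$. On the open set $Z_j=\{\ell_j>0,\ \hat z_j\in N_j\}$ define
\[
r_j(z)=\rho_j\bigl(\hat z_j,\,z_j''/\ell_j(z)\bigr)\in O_j .
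\]
Then $i^{-1}(Z_j)=\{\lambda_j>0\}$, and $r_j\circ i=\id$ on this set.

If $i(x_n)\to z$, then $\ell_j(z)>0$ for some $j$. The condition on supports gives $z\in Z_j$, and so $x_n\to r_j(z)$. Thus $i$ is a closed topological embedding.

After rescaling $z_j''$, the map $r_j$ is the pullback to $O_j$ of a smooth $G$-map from a $G$-manifold to an orbit (to a disjoint union of orbits if $j=0$). By the implicit function theorem, such a map is a projection in a suitable equivariant chart at each point. So $i(X)$ is locally a graph, and hence a split submanifold.

Let $\nu$ be its normal bundle. The slice of $Z$ at $i(x)$ is isomorphic both to $V_x\oplus\nu_x$ and to $V_x$. So $\nu\oplus f^*\xi$ is full, by Lemma~\ref{lem:absorb}. Regarding $i$ as a map to $E(s(\xi\oplus\xi)\oplus\xi)\cong E(\xi)$ gives property 1.

\emph{Step 3: the other properties.} For property 3, subtract the bounded section $i|_Y$ in each fibre.

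For property 2, the inclusion $X\subset E(\xi)$ has a smooth $G$-homotopy inverse $k$, with a smooth homotopy $H$ from $\id_X$ to $k|_X$. Take a tubular neighbourhood of $X$ as in Proposition~\ref{prop:tubular}. On a vector $v$ over $x$ in this neighbourhood, define the retraction to be $H(x,\beta(\|v\|))$ if $\|v\|\le1$, and $k(\beta(\|v\|-1)v)$ if $\|v\|\ge1$, where $\beta=2\vartheta/\pi$. Elsewhere use $k$. This is a homotopy inverse of the tangential map $i$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:main}
Let $G$ be a compact Lie group, and let $X$ and $Y$ be stable $G$-manifolds. A continuous $G$-homotopy equivalence $f\colon X\to Y$ is $G$-homotopic to a $G$-diffeomorphism if and only if it is tangential.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:constant}. Suppose that it holds. By Corollary~\ref{cor:smooth} we may assume that $f$ is smooth.

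Apply Proposition~\ref{prop:embed} three times: first to $f$, and then each time to the retraction just obtained. We get closed split submanifolds
\[
X\subset X_1\subset X_2\subset X_3 ,
\]
each bounded in the next and with full normal bundle. Here $X_1$ is the total space of a full bundle over $Y$, whose projection restricts to $f$ on $X$. The space $X_2=E(\xi)$ is the total space of a full bundle with zero section $X$. The space $X_3$ is the total space of a full bundle with zero section $X_1$.

Let $C=E(\xi\oplus\xi)$, with the sum norm. It is a full bundle over $X$, and also a full bundle over $X_2$. As full bundles are unique, it is isomorphic to the normal bundle of $X_2$ in $X_3$. Similarly $X_1$ is closed and bounded in $C$, and its normal bundle there is full, and hence isomorphic to $X_3$. Proposition~\ref{prop:tubular} gives open $G$-embeddings
\[
b\colon C\to X_3,\qquad a\colon X_3\to C ,
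\]
such that $b$ is the identity on $X_2$ and $a$ is the identity on $X_1$. Both have bounded image, and both take closed bounded sets to closed sets.

Let $U$ be the colimit of
\[
C\xrightarrow{\,b\,}X_3\xrightarrow{\,a\,}C\xrightarrow{\,b\,}X_3\xrightarrow{\,a\,}\cdots .
\]
Lemma~\ref{lem:union} applies to the copies of $C$, as bundles over $X$. It also applies to the copies of $X_3$, as bundles over $X_1$. So $C\cong U\cong X_3$, by a $G$-diffeomorphism which is the identity on $X$.

By Theorem~\ref{thm:stability}, the zero section $X\to C$ and the projections $X_3\to X_1\to Y$ are $G$-homotopic to $G$-diffeomorphisms. The composite $X\to C\cong X_3\to X_1\to Y$ is $f$.
\end{proof}

\begin{corollary}
Let $X$ be a stable $G$-manifold such that $X^K$ is weakly contractible for every closed subgroup $K$. Then $X$ is $G$-diffeomorphic to a representation.
\end{corollary}

\begin{proof}
The inclusion of a tube at a fixed point is tangential. It is a $G$-homotopy equivalence by Corollary~\ref{cor:smooth}.3 and the equivariant Whitehead theorem.
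\end{proof}

Put $\cU=s(C^\infty(G))$. Call $X$ \emph{complete} if $V_x\cong\cU$ as a representation of $G_x$, for all $x$. Every $G$-map between complete $G$-manifolds is tangential.

\begin{corollary}
Every countable $G$-CW complex is $G$-homotopy equivalent to a complete $G$-manifold, which is unique up to $G$-diffeomorphism.
\end{corollary}

\begin{proof}
Uniqueness is Theorem~\ref{thm:main}. A finite $G$-CW complex is a $G$-retract of an open set in a finite-dimensional representation. So a countable one is equivalent to the telescope of a sequence of smooth $G$-maps $f_n\colon\Omega_n\to\Omega_{n+1}$ between such open sets.

Lift $f_n$ to $\Omega_{n+1}\times\cU$ by the coordinates $(\lambda_j(x),\lambda_j(x)x/c_j)_j$. Here the $\lambda_j$ are invariant and have compact support, $\sum\lambda_j^2=1$, and the constants $c_j$ are large. This is a closed bounded embedding. Using $\cU\cong\cU\oplus\cU$ and Lemma~\ref{lem:absorb}, we can take its normal bundle to be $\Omega_n\times\cU$.

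Proposition~\ref{prop:tubular} extends it to an open embedding $\Omega_n\times\cU\to\Omega_{n+1}\times\cU$ with bounded image, under which disc bundles stay closed. The union of these spaces is regular and second countable, and so metrisable. It is a complete $G$-manifold of the required homotopy type.
\end{proof}

We now pass to stacks. By an \emph{isomorphism} of Fr\'echet differentiable stacks we mean a Morita equivalence of presenting Fr\'echet--Lie groupoids. Homotopies and homotopy equivalences refer to the underlying topological stacks. A map $f\colon[X/G]\to[Y/H]$ is \emph{tangential} if, for each $x$, the pullback of $V_{f(x)}$ along $\Aut(x)\to\Aut(f(x))$ is isomorphic to $V_x$.

\begin{theorem}\label{thm:stacks}
Let $G$ and $H$ be compact Lie groups, $X$ a stable $G$-manifold and $Y$ a stable $H$-manifold. A homotopy equivalence $f\colon[X/G]\to[Y/H]$ is homotopic to an isomorphism if and only if it is tangential.
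\end{theorem}

\begin{proof}
We use the covering homotopy theorem for equivariant principal bundles \cite[\S I.8]{tomDieck}. Let $\bar f$ be a homotopy inverse of $f$. Over $[Y/H]$ we have the principal $H$-bundle $Y$ and the principal $G$-bundle $\bar f^*X$. Let $Y'$ be their fibre product, and put $X'=f^*Y'$. Then $f$ is presented by a $(G\times H)$-homotopy equivalence $X'\to Y'$. The space $Y'$ is an equivariant principal $G$-bundle over $Y$. Since $f^*\bar f^*X\cong X$, the space $X'$ is an equivariant principal $H$-bundle over $X$.

These bundles can be made smooth. Embed $H$ in $O(n)$, and let $S$ be the $(G\times H)$-manifold of injective linear maps $\RR^n\to\cU$. The group $H$ acts freely on $S$, and the tubes of $S$ show that $S/H$ is a $G$-manifold. A partition of unity embeds $X'\times_H\RR^n$ equivariantly in $X\times\cU$. So $X'$ is pulled back from $S$ along a $G$-map $X\to S/H$, and by Corollary~\ref{cor:smooth} we can take this map to be smooth.

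Over a small tube at $x$, the space $X'$ is then $(G\times H)\times_{G_x}V_x$. So it is a stable $(G\times H)$-manifold with the same quotient stack and the same slices as $X$. Treat $Y'$ in the same way, and apply Theorem~\ref{thm:main}.
\end{proof}

\section{The loop stack of an orbifold}

Orbifolds are assumed to be second countable, of finite dimension, and with isotropy groups of bounded order. They need not be effective, and all compact orbifolds are included. By Pardon's theorem \cite[Corollary~1.3]{Pardon}, any such orbifold is $[P/G]$ for a compact Lie group $G$ acting on a manifold $P$ with finite stabilisers.

\begin{proposition}\label{prop:loop}
For $\cX=[P/G]$ as above, the groupoid $\Map(S^1,G\ltimes P)$ is Morita equivalent to $G\ltimes Z$ for a stable $G$-manifold $Z$. The slice representation at a loop $\gamma$ is $s(T_{\gamma(0)}\cX)$, as a representation of $\Aut(\gamma)$.
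\end{proposition}

\begin{proof}
Give $P$ an invariant Riemannian metric, and call a tangent vector horizontal if it is orthogonal to the orbit. Put
\[
Z=\{(c,g)\in C^\infty(\RR,P)\times G\mid c\text{ is horizontal},\ c(t+1)=gc(t)\},
\]
with the action $h(c,g)=(hc,hgh^{-1})$. This space is metrisable and second countable.

A loop in $\cX$ is a principal $G$-bundle over $S^1$ with an equivariant map to $P$. The horizontal distribution pulls back to a connection on this bundle. By horizontal lifting, a loop together with a point of the bundle over $0$ is the same as a point of $Z$. This also holds in smooth families. It gives the Morita equivalence once we have charts on $Z$, for which we follow the usual construction \cite{Chen,GH}.

Fix $(c,g)$, with stabiliser $A=\Aut(\gamma)$. Let $V$ be the space of horizontal vector fields along $c$ with $v(t+1)=gv(t)$. For $(c',g')$ near $(c,g)$ we can write
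\[
c'(t)=k(t)\exp_{c(t)}v(t)\qquad(-1\le t\le2)
\]
uniquely, with $k(t)\in G$ near $1$ and $v(t)$ small and horizontal. Uniqueness gives $v(t+1)=gv(t)$, so $v$ extends to an element of $V$. Conversely $k(0)$ and $v$ determine $k$, through the differential equation saying that $c'$ is horizontal, and then $g'=k(1)gk(0)^{-1}$. So $(\log k(0),v)$ is an $A$-equivariant chart. Both constructions are smooth, so these charts are compatible. The slice representation is $V$.

Put $T=T_{\gamma(0)}\cX$. Parallel transport identifies $V$ with the space of smooth maps $v\colon\RR\to T$ such that $v(t+1)=\tau v(t)$, for an orthogonal map $\tau$ commuting with $A$. By the spectral theorem $\tau=\tau_0e^B$, where $\tau_0^2=1$, and where $\tau_0$ and $B$ commute with each other and with $A$. Multiplying by $e^{-tB}$ reduces us to periodic and antiperiodic functions. Fourier series now give $V\cong s(T)$.
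\end{proof}

For finite-dimensional representations, $s(T)\cong s(T')$ exactly when $T$ and $T'$ have the same irreducible constituents, regardless of multiplicities. So Theorem~\ref{thm:stacks} gives our second main result.

\begin{theorem}\label{thm:loops}
Let $\cX$ and $\cY$ be orbifolds. The Fr\'echet differentiable stacks $L\cX$ and $L\cY$ are isomorphic if and only if there is a homotopy equivalence $F\colon L\cX\to L\cY$ such that, for every loop $\gamma$, the representations $T_{\gamma(0)}\cX$ and $T_{F\gamma(0)}\cY$ of $\Aut(\gamma)$ have the same irreducible constituents. Every such $F$ is homotopic to an isomorphism.
\end{theorem}

In particular the theorem applies to $F=Lf$, for any smooth homotopy equivalence $f\colon\cX\to\cY$ which preserves the constituents of the isotropy representations. The two orbifolds need not have the same dimension. The condition on constituents cannot be dropped. In the example from the introduction every loop has automorphism group $\ZZ/5$, and there is one real constituent for the weights $(1,1)$ but there are two for the weights $(1,2)$.

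The same calculation applies to the loop space $LM$ of a finite-dimensional manifold with a group action.

\begin{corollary}
Let a compact Lie group $G$ act smoothly on finite-dimensional manifolds $M$ and $M'$. Let $f\colon M\to M'$ be a $G$-homotopy equivalence such that $T_xM$ and $T_{f(x)}M'$ have the same irreducible constituents under $G_x$, for all $x$. Then $LM$ and $LM'$ are $G$-diffeomorphic.
\end{corollary}

\begin{proof}
The exponential map of an invariant metric gives equivariant charts. As above, $T_\gamma LM\cong s(T_{\gamma(0)}M)$. By Lemma~\ref{lem:swindle}.2 this is also the slice representation. Take $f$ smooth and apply Theorem~\ref{thm:main} to $Lf$.
\end{proof}

\begin{example}
Suppose that $M^K$ is a homotopy sphere of positive dimension for every closed subgroup $K\subset G$. Collapsing the complement of a disc around a fixed point gives a $G$-homotopy equivalence from $M$ to a linear sphere. It satisfies the hypothesis, because the fixed sets are connected. So the action on $LM$ is smoothly conjugate to the action on the loop space of that linear sphere. This covers Giffen's cyclic actions on $S^4$ with a knotted fixed $2$-sphere \cite{Giffen}, which are not even topologically linear.
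\end{example}

Next let $O(2)$ act on $LM$ through the circle. Its fixed set is $M$, so this action determines $M$ up to diffeomorphism. Once the constant loops are removed, the action depends only on the homotopy type of $M$.

\begin{corollary}\label{cor:O2}
If $M$ and $M'$ are homotopy equivalent manifolds of positive finite dimension, then $LM\setminus M$ and $LM'\setminus M'$ are $O(2)$-equivariantly diffeomorphic.
\end{corollary}

\begin{proof}
A non-constant loop $\gamma$ has a finite stabiliser $A$, and the exponential chart $\Gamma(\gamma^*TM)$ is $A$-equivariant. Put $R=s(\RR[A])$. The bundle $\gamma^*TM$ is an equivariant summand of a trivial bundle with fibre $\RR[A]^n$, so $\Gamma(\gamma^*TM)$ is a summand of $R$.

Conversely, the periodic functions on $\RR$ are a retract of $C^\infty(\RR)$. The two maps are $u\mapsto\chi u$ and $v\mapsto\sum_m(\chi v)(\cdot+m)$, where $\chi$ has compact support and $\sum_m\chi(\cdot+m)^2=1$. Applying this on a free $A$-orbit of open intervals in $S^1$ shows that $R$ is a summand of $\Gamma(\gamma^*TM)$. By Lemma~\ref{lem:swindle}, both $\Gamma(\gamma^*TM)$ and the slice representation are isomorphic to $R$. So our two $O(2)$-manifolds are stable, and every equivariant map between them is tangential.

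For finite $A\subset O(2)$, the constant loops form a closed split submanifold of $(LM)^A$ of infinite codimension. Removing them does not change the weak homotopy type. Let $E$ be an $O(2)$-CW complex whose fixed sets are contractible for finite subgroups and empty otherwise. Then
\[
LM\setminus M\longleftarrow(LM\setminus M)\times E\longrightarrow LM\times E
\]
are weak equivalences on all fixed sets. Since $LM$ and $LM'$ are $O(2)$-homotopy equivalent, Corollary~\ref{cor:smooth}.3 shows that $LM\setminus M$ and $LM'\setminus M'$ are too. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Two limits of these results should be noted. First, a loop in a differentiable stack with positive-dimensional isotropy can have a loop group as its automorphism group. This happens for the bundle gerbes of \cite{RV}, and Theorem~\ref{thm:stacks} does not apply to such loop stacks. Second, Lemma~\ref{lem:wong} depends on rapid decrease and is false for $\ell^2$. We expect Theorem~\ref{thm:main} to hold for Hilbert $G$-manifolds whose slice representations have infinite multiplicities, but that would need a different proof of Theorem~\ref{thm:stability}.
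\end{remark}

\end{document}
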